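\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[hcentering, top=1.5in, total={5.9in, 8.2in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Fillings of planar spinal open books from a symplectic cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min, Roy and Wang proved that a minimal strong filling of a planar spinal open book can be deformed to the complement of a positive multisection in a bordered Lefschetz fibration. We give a short proof from textbook facts about closed pseudoholomorphic spheres. It follows a plan of Lisi and Wendl, and replaces three of their inputs by elementary constructions. A single symplectic cut takes the place of the spine removal cobordism, an explicit function takes the place of the analysis near nodal curves, and a linear perturbation takes the place of transversality for tangencies.
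\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

Gromov \cite{Gr} and McDuff \cite{McD} discovered that one symplectic sphere of square zero determines the shape of a closed symplectic $4$-manifold: the sphere moves in a pseudoholomorphic family that fills the whole space. Many classification theorems for symplectic fillings of contact $3$-manifolds are relative versions of this fact. One can prove them by completing the filling and studying punctured curves, or by enlarging the filling until it contains closed ones.

This paper concerns fillings of contact manifolds supported by planar spinal open books. Min, Roy and Wang \cite{MRW} described these fillings by the first method. We prove their theorem by the second.

\subsection{Scientific context}
Wendl \cite{W10} showed that a planar open book extends to a Lefschetz fibration on any strong filling, after deformation. Lisi, Van Horn-Morris and Wendl \cite{LVW1, LVW2} introduced \textbf{spinal open books}, in which a neighborhood of the binding is replaced by a circle bundle over an arbitrary surface with boundary. In this setting the pages can also degenerate to \textbf{exotic fibers}, where two ends of a page merge. The theorem of \cite{MRW} accounts for these fibers by the branch points of a multisection. It has since been applied to links of surface singularities \cite{PS, BP}, and Breen, Roy and Wang \cite{BRW} have constructed Stein structures on the resulting fibrations. See \cite{MRW2} for a survey.

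\subsection{Past structural theorems for planar spinal open books}\label{subsec:past}
The proof in \cite{MRW} starts from the foliation of the completed filling by punctured curves constructed in \cite{LVW2}. That construction needs stable Hamiltonian structures, SFT compactness and the intersection theory of punctured curves. An asymptotic analysis in \cite[\S4]{MRW} then gives a model near each exotic fiber, and the multisection is glued in at the end.

The closest earlier work is that of Lisi and Wendl \cite[\S\S2.1--2.2]{LW}, who bound the Euler characteristic and signature of these fillings. They cap off the whole spine, fiber the result by closed spheres, and show that the co-cores of the caps are multisections with simple branch points. They credit T.~Mark with the idea of using the co-cores. For ordinary open books, the capping goes back to Eliashberg \cite{El}, and its combination with McDuff's theorem to Etnyre \cite{Et}. The theorem of \cite{MRW} is not stated in \cite{LW}, but it can be assembled from that paper and the results it quotes. This is the shortest earlier route known to us. It has three substantial inputs:
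\begin{enumerate}
  \item[(a)] the spine removal cobordism of \cite{LVW1}, which is built on a symplectic model of a collar developed there;
  \item[(b)] the structure of the moduli space of spheres near a nodal curve, which is needed to recognize a Lefschetz critical point (see \cite{W18});
  \item[(c)] a genericity theorem for tangencies with the co-cores, after Cieliebak and Mohnke \cite{CM}.
\end{enumerate}

\subsection{Main results}
We prove the first main theorem of \cite{MRW} in the following form. The definitions are recalled in \S\ref{sec:top}.

\begin{mainthm}[Min--Roy--Wang]\label{thm:main}
  Let $(W,\omega)$ be a strong filling of a closed contact $3$-manifold $(M,\xi)$ supported by a planar spinal open book. Then there are a bordered Lefschetz fibration $\Pi\colon E\to B$, a positive multisection $S_b\subset E$, and a symplectic form on $E$ that is positive on $S_b$ and on the fibers, such that $(W,\omega)$ is symplectic deformation equivalent to the complement of a tubular neighborhood of $S_b$.

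  The fibers of this complement over $\partial B$ are the given pages, up to isotopy. If $(W,\omega)$ is minimal, then no fiber of the complement has a closed irreducible component.
\end{mainthm}

The plan of the proof is that of \cite{LW}. Our contribution is to remove the inputs (a)--(c).
\begin{enumerate}
  \item[(a$'$)] The Reeb flow of any Giroux form is periodic on the spine, so a region in the completion of $W$ can be cut in the sense of Lerman \cite{Le}. The complement of a neighborhood of the cut locus is $W$ with a piece of the symplectization attached. The deformation equivalence is therefore immediate.
  \item[(b$'$)] We discard the pseudoholomorphic curves near each nodal curve and write down a Lefschetz fibration there by hand. In the rest of the manifold, homology forbids bubbling.
  \item[(c$'$)] We allow tangencies of any order, and split them by replacing $az^k$ with $az^k+bz+c$.
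\end{enumerate}
The analytic facts that remain are listed in \S\ref{subsec:facts}. No theorem about spinal open books is used. As a complement, we show in Proposition~\ref{prop:unique} that the smooth fibration and multisection we construct determine the filling up to deformation.

\begin{remark}\label{rem:closed}
  As in the proof in \cite[\S4]{MRW}, the manifold $E$ is obtained from $W$ by capping those spine components whose vertebrae are branched over $B$. So $S_b$ is empty if no vertebra is branched, and the fibers of $E$ are closed if every vertebra is branched. The term ``bordered'' must be read to include the latter case, both there and here. Likewise, $\partial B$ has one component for each component of the paper.
\end{remark}

\subsection{Organization}
Definitions are collected in \S\ref{sec:top}, and the material on pseudoholomorphic curves in \S\ref{sec:curves}. We perform the cut in \S\ref{sec:cut} and prove Theorem~\ref{thm:main} in \S\ref{sec:fibration}. The uniqueness statement, which that proof does not use, is in \S\ref{sec:unique}.

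%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background: Contact and symplectic topology}\label{sec:top}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Spinal open books and their fillings}
We follow \cite{LVW1} and \cite[\S2]{MRW}.

\begin{definition}\label{def:sob}
  A \textbf{spinal open book} on a closed oriented $3$-manifold $M$ splits it along tori into a \textbf{spine} $M_\Sigma$ and a \textbf{paper} $M_P$ with the following structure.
  \begin{enumerate}
    \item The spine is a trivial oriented circle bundle $\pi_\Sigma\colon M_\Sigma\to\Sigma$. The components of the compact surface $\Sigma$, called \textbf{vertebrae}, have nonempty boundary.
    \item The paper is a bundle $\pi_P\colon M_P\to S^1$ of oriented surfaces. The components of the fibers, called \textbf{pages}, have nonempty boundary. Their oriented boundaries are unions of fibers of $\pi_\Sigma$.
    \item Near each torus there are coordinates $(t,\phi,\theta)\in(-1,1)\times S^1\times S^1$ with $M_P=\{t\le0\}$ and $M_\Sigma=\{t\ge0\}$. In them, $\pi_P=m\phi$ for some integer $m\geq1$, $\pi_\Sigma=(t,\phi)$, and $\partial_\theta$ orients the fibers of $\pi_\Sigma$.
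  \end{enumerate}
  It is \textbf{planar} if the pages have genus zero. A positive contact form $\alpha$ is a \textbf{Giroux form} if $d\alpha>0$ on the interior of every page and the oriented fibers of $\pi_\Sigma$ are Reeb orbits. The spinal open book then \textbf{supports} $\ker\alpha$.
\end{definition}

The space of pages is a finite union of circles $\Gamma$. From now on we regard $\pi_P$ as a map to $\Gamma$, so that its fibers are connected.

A \textbf{strong filling} of $(M,\xi)$ is a compact connected symplectic manifold $(W,\omega)$ with oriented boundary $M$, such that $\omega$ has a primitive near $M$ that restricts to a contact form for the cooriented structure $\xi$. Equivalently, the dual Liouville field points outward and induces $\xi$. Two fillings are \textbf{symplectic deformation equivalent} if, after a diffeomorphism, they are joined by a path of strong fillings. We allow corners when the Liouville field points outward through both faces, and we round them keeping this transversality.

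A filling is \textbf{minimal} if it contains no embedded symplectic sphere of square $-1$. By an argument of McDuff \cite{McD}, minimality is invariant under deformation equivalence; see \cite[\S1.1]{LVW1}. We use this only for the last sentence of Theorem~\ref{thm:main}.

\subsection{Bordered Lefschetz fibrations and positive multisections}
All charts below preserve orientation.

\begin{definition}
  Let $B$ be a compact connected oriented surface with nonempty boundary. Let $E$ be a compact oriented $4$-manifold whose boundary consists of two faces $\partial_vE$ and $\partial_hE$, the second possibly empty. A \textbf{bordered Lefschetz fibration} is a smooth map $\Pi\colon E\to B$ with connected fibers such that
  \begin{enumerate}
    \item $\partial_vE=\Pi^{-1}(\partial B)$, and $\partial_vE\to\partial B$ and $\partial_hE\to B$ are fiber bundles;
    \item the critical points are interior, and near each of them $\Pi(z,w)=zw$ in suitable complex charts.
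  \end{enumerate}
\end{definition}

\begin{definition}[\cite{BH, MRW}]\label{def:multi}
  A properly embedded compact oriented surface $S\subset E$ that misses the critical points is a \textbf{positive multisection} if $\Pi|_S$ is an orientation-preserving simple branched cover, and near each branch point there are complex charts in which $\Pi(z_1,z_2)=z_1$ and $S=\{z_1=z_2^2\}$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background: Pseudoholomorphic curves}\label{sec:curves}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Standard facts}\label{subsec:facts}
Let $(X,\omega)$ be a compact symplectic $4$-manifold and $J$ a tame almost complex structure. Closed curves are nonconstant and lie in the interior of $X$. We use the following facts, for which see \cite{MS} and \cite{W18}.

\begin{enumerate}
  \item[(J1)] \textbf{Linear algebra.} The tame complex structures on $T_xX$ form a nonempty contractible space, and so do those that preserve a given symplectic plane. (If $J_0$ is compatible and preserves the plane, then $J\mapsto(J+J_0)^{-1}(J-J_0)$ identifies both spaces with convex sets.)
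  \item[(J2)] \textbf{Intersections.} Distinct simple closed connected $J$-curves satisfy $C\cdot C'\ge0$. The value is $0$ only if they are disjoint, and $1$ only if they meet once, transversely. A simple $J$-sphere satisfies $C\cdot C=c_1(C)-2+2\delta$, where the integer $\delta\ge0$ vanishes exactly when $C$ is embedded.
  \item[(J3)] \textbf{Genericity.} Let $A$ be a closed set containing a neighborhood of $\partial X$. Then $J$ can be perturbed, without changing it on $A$, so that each simple $J$-sphere not contained in $A$ has $c_1\ge1$.
  \item[(J4)] \textbf{Compactness.} A sequence of $J$-spheres of bounded area in a compact subset of the interior has a subsequence converging to a connected union of $J$-spheres with multiplicities. The limit is homologous to all late terms of the subsequence.
  \item[(J5)] \textbf{Automatic transversality} \cite{HLS}. An embedded $J$-sphere of square zero is the central fiber of a neighborhood $D^2\times S^2$ in which every $\{z\}\times S^2$ is $J$-holomorphic.
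  \item[(J6)] \textbf{Unique continuation.} A solution of a real-linear Cauchy--Riemann equation on a connected surface is zero if it vanishes to infinite order at a point.
\end{enumerate}

\subsection{Spheres in a manifold with fibered boundary}

\begin{definition}
  A \textbf{fibered collar} of $(X,\omega)$ is a compact collar $Z$ of $\partial X\neq\varnothing$, with a fiber bundle $\Pi_Z$ from $Z$ to a union of annuli whose fibers are closed connected symplectic surfaces. Given a properly embedded symplectic surface $S\subset X$, we call a tame $J$ \textbf{adapted} if $S$ and the fibers of $\Pi_Z$ are $J$-holomorphic.
\end{definition}

If an adapted structure exists near $S\cap Z$, then one exists on $X$. Indeed, at every other point at most one plane has to be preserved, so by (J1) we can extend first over $S\cup Z$ and then over $X$.

A \textbf{nodal sphere} is a union of two embedded spheres of square $-1$ that meet once, transversely and positively. The next proposition is McDuff's argument \cite{McD}, with the collar acting as a barrier.

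\begin{proposition}\label{prop:spheres}
  Let $X$ be connected, with a fibered collar in which some interior fiber $F$ is a sphere. Let $J$ be tame and make the fibers of $\Pi_Z$ holomorphic. Suppose that
  \begin{equation}\label{eq:star}
    c_1(C)\ge1\quad\text{for every simple $J$-sphere $C$ disjoint from $Z$.}
  \end{equation}
  Then there are finitely many disjoint $J$-holomorphic nodal spheres in $X\setminus Z$ such that $\Pi_Z$ extends to a smooth bundle of $J$-holomorphic spheres on their complement $X^\circ$. In particular, $H_2(X^\circ)=\Z[F]$.
\end{proposition}

\begin{proof}
  Call a connected cycle $\sum m_aC_a$ a \emph{leaf} if it is homologous to $F$, the $C_a$ are distinct simple $J$-spheres, and $m_a\geq1$. Note that $c_1(F)=2$.

  Let $G$ be an interior fiber of $\Pi_Z$. Since $G\cdot G=0$, we have $C_a\cdot G\ge0$ for all $a$. Since $F\cdot G=0$, equality holds. So each $C_a$ equals $G$ or misses $G$. A leaf that meets $Z$ is therefore a multiple of a fiber of $\Pi_Z$, and the multiplicity is one because $c_1=2$.

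  For any other leaf, \eqref{eq:star} and $\sum m_ac_1(C_a)=2$ leave three cases, to which we apply (J2).
  \begin{itemize}
    \item The leaf is one simple sphere. It has square zero and $c_1=2$, so it is embedded.
    \item The leaf is $2C_1$ with $c_1(C_1)=1$. Then $C_1\cdot C_1$ is odd, which contradicts $F\cdot F=0$.
    \item The leaf is $C_1+C_2$ with $c_1(C_a)=1$. From $C_a\cdot F=0$ and connectedness we get $-1+2\delta_a=C_a\cdot C_a=-C_1\cdot C_2\le-1$. So the leaf is a nodal sphere.
  \end{itemize}

  By (J2), a class of square $-1$ contains at most one simple $J$-sphere. So a nodal leaf is determined by the class of either component. It follows from (J4) that there are finitely many nodal leaves. It also follows that distinct leaves have no common component, and then they are disjoint because $F\cdot F=0$.

  The complement $X^\circ$ of the nodal leaves is connected. The union of the smooth leaves contains $F$. In the interior of $X^\circ$ it is open by (J5), and it is closed by (J4) and the description of the leaves that meet $Z$. Hence it is the whole interior. The neighborhoods in (J5), together with $\Pi_Z$, are local trivializations of a sphere bundle on $X^\circ$. This bundle is oriented, and its base is a connected surface with nonempty boundary. The base is thus homotopy equivalent to a graph, which gives $H_2(X^\circ)=\Z[F]$.
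\end{proof}

\subsection{Perturbing an intersection}
Let $S$ and $G$ be embedded $J$-holomorphic surfaces through an interior point $p$ that do not coincide near $p$. A \textbf{good chart} is a smooth chart $(z,w)\in\C^2$ centered at $p$ in which
\[
  J(p)=i,\qquad G=\{w=0\},\qquad S=\{w=f(z)\}.
\]
We take it so small that the constant structure $i$ is tame on its closure. The cutoff in the next lemma is a standard device; compare \cite[\S2.2]{LW} for $k=2$.

\begin{lemma}\label{lem:local}
  In a sufficiently small good chart the following hold.
  \begin{enumerate}
    \item $f(z)=az^k+O(|z|^{k+1})$ for some $a\ne0$ and $k\ge1$. Moreover, $f\ne0$ and $\det df>0$ for $z\ne0$.
    \item Let $\rho>0$ be small, and let $b,c\in\C$ be sufficiently small depending on $\rho$. There is a diffeomorphism $\Psi$ supported in the chart, as $C^1$-close to the identity as we wish, that takes $S$ to a graph $\{w=g(z)\}$ with
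    \[
      g=az^k+bz+c\ \text{ for }|z|\le\rho,\qquad g\ne0\text{ and }\det dg>0\ \text{ for }|z|\ge\rho.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $J$ in blocks $J_{\mu\nu}$ with respect to $(z,w)$. The graph of $f$ is $J$-holomorphic, so along it
  \[
    J_{21}+J_{22}\,df=df\circ j,\qquad\text{where } j=J_{11}+J_{12}\,df
  \]
  is the induced complex structure on the $z$-plane. Since $G$ is $J$-holomorphic, $J_{21}(z,0)=0$ and $I(z)=J_{22}(z,0)$ is a complex structure. Expanding $J_{21}$ and $J_{22}$ in $w$, we get
  \[
    I\circ df-df\circ j=L(z)f
  \]
  with $L$ smooth and real-linear. By (J6), $f$ has a first nonzero homogeneous Taylor term $f_k$, of some degree $k\geq1$. Since $I(0)=j(0)=i$, the terms of degree $k-1$ in the equation say that $f_k$ is holomorphic. This proves (1).

  Let $\chi$ be a cutoff function that equals $1$ on $\{|z|\le1\}$ and is supported in $\{|z|<2\}$. Put
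  \[
    g(z)=f(z)+\chi(z/\rho)\,\bigl(az^k+bz+c-f(z)\bigr).
  \]
  First let $b=c=0$. Then $g-az^k=O(|z|^{k+1})$ and $d(g-az^k)=O(|z|^k)$, uniformly in $\rho$, and $\|g-f\|_{C^1}=O(\rho)$. So for small $\rho$ we have $g\ne0$ and $\det dg>0$ on the annulus $\rho\le|z|\le2\rho$. These inequalities persist for small $b$ and $c$. Finally, take $\Psi(z,w)=\bigl(z,\,w+\chi_1(w)(g(z)-f(z))\bigr)$, where $\chi_1$ is a fixed cutoff function equal to $1$ near $0$.
\end{proof}

We will apply the lemma when $G$ is a sphere and $S$ is properly embedded with no closed component. Then $S$ and $G$ cannot coincide near a point, since by (J6) the sphere $G$ would be a component of $S$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The symplectic cut along the spine}\label{sec:cut}
%%%%%%%%%%%%%%%%%%%%%%%%

In this section the pages may have any genus.

\begin{proposition}\label{prop:cut}
  Let $(W,\omega)$ be a strong filling of a contact manifold supported by a spinal open book. Then $W$ lies in a compact connected symplectic manifold $(X,\omega)$, with a fibered collar $Z$ and a properly embedded symplectic surface $S\cong\Sigma$, such that:
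  \begin{enumerate}
    \item the fibers of $\Pi_Z$ are the pages capped by disks, and they meet $S$ $\omega$-orthogonally;
    \item there is an adapted almost complex structure;
    \item $S$ has arbitrarily small tubular neighborhoods $\nu_\epsilon S$ such that $X\setminus\nu_\epsilon S$ is a strong filling deformation equivalent to $W$. The fibers of $\Pi_Z$ in $\partial X\setminus\nu_\epsilon S$ correspond to the given pages, up to isotopy.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\alpha$ be a Giroux form. The primitive of $\omega$ near $\partial W$ restricts to $f_0\alpha$ for a function $f_0>0$. After multiplying $\alpha$ by a constant, we may assume $f_0<1/2$. Complete $W$ by attaching
  \[
    \{(r,x)\in\R\times M: r\ge f_0(x)\},\qquad\omega=d(r\alpha).
  \]
  For a function $u\ge f_0$ on $M$, let $W_u=W\cup\{r\le u\}$. If $u$ is smooth, the Liouville field $r\partial_r$ is transverse to its graph. Interpolating between $f_0$ and $u$ then shows that $W_u$ is deformation equivalent to $W$.

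  \smallskip
  {\bf Step 1 (raising the spine):} In the coordinates of Definition~\ref{def:sob} we have $\alpha(\partial_\theta)>0$ for $t\ge0$. Choose a small $t_0>0$ such that this holds for $t\ge-t_0$. Let $h\colon M\to[1,4]$ be a smooth function with the following properties. On $\{|t|<t_0\}$ it depends only on $t$, with $h'>0$ and $h(0)=2$. Elsewhere it equals $1$ on the paper and $4$ on the spine. Then $M_\Sigma=\{h\ge2\}$, and there $h$ descends to $\Sigma$.

  Extend $\pi_P$ to $\{h<4\}$ so that it remains independent of $t$, and call its fibers \emph{extended pages}. We claim that
  \begin{equation}\label{eq:positive}
    d(h\alpha)=dh\wedge\alpha+h\,d\alpha>0\quad\text{on every extended page.}
  \end{equation}
  On $\{|t|<t_0\}$, the first term takes the value $h'\alpha(\partial_\theta)>0$ on the oriented basis $(\partial_t,\partial_\theta)$. Elsewhere it vanishes. The second term is positive on the interior of the original page. It vanishes on the part where $t\ge0$, because $\partial_\theta$ is a multiple of the Reeb field there. This proves \eqref{eq:positive}.

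  \smallskip
  {\bf Step 2 (the cut):} The fibers of $\pi_\Sigma$ lie in $\ker d\alpha$. By Stokes' theorem their period $2\pi\kappa$ is constant over each vertebra. The Reeb flow, started from a section, thus identifies $M_\Sigma$ with $\Sigma\times\R/2\pi\Z$ so that
  \[
    \alpha=\kappa\,d\vartheta+\sigma .
  \]
  Here $\sigma$ is a $1$-form on $\Sigma$, and $d\sigma$ is an area form because $\alpha$ is contact.

  Let $X$ be obtained from $W_{\min(h,3)}$ by collapsing each circle fiber in the face $\{r=3\}$ to a point. The region $\{r>2\}$ lies over the spine. The coordinate $\zeta=\sqrt{3-r}\,e^{-i\vartheta}$ identifies its image in $X$ with
  \[
    \{(x,\zeta)\in\Sigma\times\C:\ |\zeta|<1,\ h(x)+|\zeta|^2\ge3\}.
  \]
  This is a smooth manifold with boundary, since $dh\ne0$ where $2<h\le3$. For $\zeta\neq0$ we have
  \begin{equation}\label{eq:cut}
    r\alpha=(3-|\zeta|^2)(\sigma-\kappa\,d\arg\zeta),\qquad
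    \omega=d\bigl((3-|\zeta|^2)\sigma\bigr)+\kappa\, i\,d\zeta\wedge d\bar\zeta.
  \end{equation}
  So $\omega$ extends smoothly over $S=\{\zeta=0\}$, where it equals $3\,d\sigma+\kappa\, i\,d\zeta\wedge d\bar\zeta$. Hence $X$ and $S$ are symplectic, and the $\zeta$-plane is $\omega$-orthogonal to $S$. The surface $S=\{h\ge3\}\subset\Sigma$ is $\Sigma$ with a collar removed.

  \smallskip
  {\bf Step 3 (the collar):} We have $\partial X=\{r=h\}$. On the open set $\{r>\frac34h\}\subset X$ we have $h<4$, because $r\le3$. So we can define there
  \[
    \Pi_Z=(r/h,\ \pi_P).
  \]
  Away from $S$ this is a submersion. Its fiber at $r/h=\tau$ is the graph of $\tau h$ over the part $\{h\le3/\tau\}$ of an extended page, with each boundary circle collapsed to a point of $S$. On this graph $\omega=\tau\,d(h\alpha)$, which is positive by \eqref{eq:positive}. Near $S$ we have $\Pi_Z=\bigl((3-|\zeta|^2)/h(t),\,\pi_P(\phi)\bigr)$ with $h'>0$. So $\Pi_Z$ is a submersion along $S$ too, and its kernel there is the $\zeta$-plane. Thus $Z=\{r\ge\frac45h\}$ is a fibered collar that satisfies (1).

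  Near $Z$, choose a compatible structure that preserves $\ker d\Pi_Z$ and its $\omega$-orthogonal complement. It preserves $TS$, so it is adapted near $S\cap Z$. This gives (2).

  Finally, let $\nu_\epsilon S=\{|\zeta|^2<\epsilon\}$ for $0<\epsilon<1$. Then
  \[
    X\setminus\nu_\epsilon S=W_{\min(h,\,3-\epsilon)}.
  \]
  Rounding the corner replaces $\min(h,3-\epsilon)$ by a smooth function, so this filling is deformation equivalent to $W$. The fibers in its face $\{r=h\}$ are the original pages, lengthened in the $t$-direction. This proves (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the fibration}\label{sec:fibration}
%%%%%%%%%%%%%%%%%%%%%%%%

Now assume that the spinal open book is planar, and take $X$, $Z$ and $S$ from Proposition~\ref{prop:cut}. Fix an interior fiber $F$ of $\Pi_Z$; it is a sphere. Apply (J3) with $A=Z\cup S$ to an adapted structure. The resulting $J$ is still adapted. No $J$-sphere lies in $S$, since $S$ has no closed component, so \eqref{eq:star} holds. Proposition~\ref{prop:spheres} gives disjoint $J$-holomorphic nodal spheres $C^1,\dots,C^n\subset X\setminus Z$ with
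\begin{equation}\label{eq:H2}
  H_2\bigl(X\setminus(C^1\cup\dots\cup C^n)\bigr)=\Z[F].
\end{equation}
We keep these curves and discard the sphere bundle on their complement.

\subsection{A local model of singular fibers}

\begin{lemma}\label{lem:node}
  Let $C$ be one of the $C^l$. After moving $C$ by a $C^1$-small diffeomorphism supported near it, there are an arbitrarily small compact neighborhood $U$ of $C$ and a Lefschetz fibration $q\colon U\to D^2$ such that:
  \begin{enumerate}
    \item $C=q^{-1}(0)$ is the only singular fiber, and the other fibers are spheres;
    \item the fibers are symplectic, and $\omega$ tames $i$ in a Lefschetz chart at the node;
    \item $S$ misses the node and is transverse to the fibers;
    \item near $S\cap U$, some tame almost complex structure makes both $S$ and the fibers holomorphic.
  \end{enumerate}
\end{lemma}

\begin{proof}
  At the node choose a small chart in which $C=\{zw=0\}$ and $J(0)=i$. If $S$ passes through the node, exchange $z$ and $w$ if necessary so that $S$ is not tangent to the $w$-axis. The chart is then good for $S$ and the branch $\{w=0\}$. At the other points of $C\cap S$, which are finite in number by Lemma~\ref{lem:local}(1), choose good charts with $C=\{w=0\}$. We take all these charts disjoint, with $i$ tame on their closures. Define $q=zw$ in the chart at the node and $q=w$ in the others.

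  We extend $q$ to a neighborhood of $C$. On the branch $\{w=0\}$ through the node, $dq=z\,dw$ trivializes the normal bundle over a punctured disk. The corresponding section $z^{-1}\partial_w$ has index $-1$, which is the Euler number of that normal bundle. The same holds on the other branch. So, after shrinking the charts, the oriented trivializations $dq$ extend over all of $C$ minus the node. Using tubular neighborhoods and a partition of unity, we extend $q$ to a smooth complex function near $C$ that vanishes on $C$ and has this normal derivative. On a small neighborhood of $C$, its zero set is $C$ and its only critical point is the node.

  Next apply Lemma~\ref{lem:local}(2) in each good chart. Choose $c\ne0$ so that $az^k+bz+c$ has simple zeros. Replace $C$, $q$ and the charts by their pullbacks under $\Psi$, keeping $S$ fixed. Since $\Psi$ is $C^1$-small, $C$ is still symplectic and $i$ is still tame in the charts. In each new good chart, $S$ is the graph of $g$. It therefore misses the node, and it meets $C$ transversely and only where $|z|<\rho$. There both $S$ and $q$ are holomorphic for $i$.

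  Let $U$ be the part of a small neighborhood of $C$ where $|q|\le\eta$. For small $\eta$, the map $q$ is proper on $U$, and its regular fibers are obtained from $C$ by smoothing the node, so they are spheres. Properties (3) and (4) hold by the previous paragraph. The fibers are symplectic in the chart at the node because they are complex there. They are symplectic elsewhere because their tangent planes are close to those of $C$.
\end{proof}

\subsection{The global fibration and its branch points}

\begin{proposition}\label{prop:fibration}
  The map $\Pi_Z$ extends to a Lefschetz fibration $\Pi\colon X\to B$ with closed symplectic fibers of genus zero, for which $S$ is a positive multisection. The singular fibers are nodal spheres, and $\omega$ tames $i$ in a Lefschetz chart at each critical point.
\end{proposition}

\begin{proof}
  {\bf Step 1 (extending the fibration):} Apply Lemma~\ref{lem:node} to get $q_l\colon U_l\to D^2$, with the $U_l$ disjoint from each other and from $Z$. The curves $C^l$ have moved by a diffeomorphism of $X$ that fixes $F$, so \eqref{eq:H2} still holds. Remove from $X$ the preimage under each $q_l$ of a smaller concentric open disk, and call the result $X'$. It is a deformation retract of the complement of the $C^l$. So $X'$ is connected and $H_2(X')=\Z[F]$.

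  The maps $\Pi_Z$ and $q_l$ make $Z'=Z\cup\bigcup_l(U_l\cap X')$ a fibered collar of $X'$. By Proposition~\ref{prop:cut}(2) and Lemma~\ref{lem:node}(4), there is a structure $J'$ on $X'$ adapted to $Z'$ and $S\cap X'$. Every $J'$-sphere has positive area, so its class is $d[F]$ with $d\ge1$. Hence it has $c_1=2d$ and square zero. Thus \eqref{eq:star} holds and there are no nodal spheres. By Proposition~\ref{prop:spheres}, the fibration of $Z'$ extends to a bundle of $J'$-holomorphic spheres on all of $X'$. Gluing the $q_l$ back in, we get a Lefschetz fibration $\Pi\colon X\to B$ with symplectic fibers. We orient $B$ using the symplectic orientations of $X$ and the fibers.

  \smallskip
  {\bf Step 2 (splitting the tangencies):} At each point of $S$, the tangent planes of $S$ and of the fiber are complex lines for one tame structure. So wherever they differ, $\Pi|_S$ is an orientation-preserving local diffeomorphism. They differ throughout $Z$ and the $U_l$.

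  Let $p\in X'\setminus Z'$ be a point where they agree. The kernel of $d\Pi_p$ is a complex line for $J'$. So there is a chart on $B$ centered at $\Pi(p)$ whose composition $w$ with $\Pi$ has complex-linear differential at $p$. Complete $w$ to a good chart $(z,w)$ for $S$ and the fiber through $p$. In this chart $\Pi|_S$ is the map $f$, and $k\ge2$. By Lemma~\ref{lem:local}(1) the tangencies are isolated, hence finite in number.

  Apply Lemma~\ref{lem:local}(2) at each tangency with $b\ne0$, and replace $\Pi$ by $\Pi\circ\Psi$. The fibers stay symplectic, because $\Psi$ is $C^1$-small and supported away from the critical points. In the pulled-back chart, $\Pi=w$ and $S=\{w=g(z)\}$. The critical points of $\Pi|_S$ in this chart are now those of the polynomial $az^k+bz+c$, and they are nondegenerate because $b\neq 0$. The value at such a point $z_0$ is $c+(1-1/k)bz_0$. So by the choice of the constants $c$ we can make all branch values distinct. Near $z_0$, write $g=g(z_0)+v^2$ for a holomorphic coordinate $v$. The chart $(z_1,z_2)=(w-g(z_0),v)$ is then the one required by Definition~\ref{def:multi}.

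  Finally, $S$ is compact and $\Pi|_S$ is a local diffeomorphism along $\partial S=S\cap\Pi^{-1}(\partial B)$. Hence $\Pi|_S$ is a simple branched cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\Pi\colon X\to B$ from Proposition~\ref{prop:fibration}. Write $S=S_u\sqcup S_b$, where $S_u$ is the union of the components with no branch point. The map $(\Pi,\zeta)$ is a local diffeomorphism along $S_u$. So for small $\epsilon$ it makes the closure of $\nu_\epsilon S_u$ a finite cover of $B\times\{|\zeta|^2\le\epsilon\}$. Removing $\nu_\epsilon S_u$ therefore removes disjoint disks from each fiber, away from the nodes, and the new boundary face fibers over $B$. Hence $\Pi$ restricts to a bordered Lefschetz fibration on
  \[
    E=X\setminus\nu_\epsilon S_u,
  \]
  with positive multisection $S_b$. The form $\omega$ is positive on $S_b$ and on the fibers. By Proposition~\ref{prop:cut}(3), the complement $E\setminus\nu_\epsilon S_b=X\setminus\nu_\epsilon S$ is deformation equivalent to $(W,\omega)$, and its fibers over $\partial B$ are the given pages.

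  Every regular fiber of $X$ meets $S$. So a closed irreducible component of a fiber of the complement would be half of a nodal sphere, that is, a symplectic sphere of square $-1$. There is no such sphere if $W$ is minimal.
\end{proof}

\begin{remark}
  The proof uses only one planar page. It also exhibits the exotic fibers. At a branch point, the coordinates $(z_2^2-z_1,\,z_2)=(y_1,y_2)$ turn $S$ into $\{y_1=0\}$ and $\Pi$ into $y_2^2-y_1$. As observed in \cite[\S2]{MRW}, this is the local model of an exotic fiber. By the Riemann--Hurwitz formula there are $N\chi(B)-\chi(\Sigma)$ such points, where $N$ is the number of boundary components of a page.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of the symplectic structure}\label{sec:unique}
%%%%%%%%%%%%%%%%%%%%%%%%

We end by showing that the filling can be recovered from the smooth data. The argument is the usual one of Thurston \cite{Th} and Gompf \cite{Go}, with formula \eqref{eq:cut} controlling the boundary. For a uniqueness theorem for Stein structures, see \cite{BRW}.

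\begin{proposition}\label{prop:unique}
  Suppose that the triples $(X,\Pi,S)$ obtained from two fillings by Propositions~\ref{prop:cut} and~\ref{prop:fibration} are identified by orientation-preserving diffeomorphisms of the total spaces and the bases. Then the fillings are symplectic deformation equivalent.
\end{proposition}

\begin{proof}
  We have two sets of data on one triple. For $j=0,1$ there are a symplectic form $\omega_j$, a normal coordinate $\zeta_j$ along $S$, and the primitive $\lambda_j=r\alpha$, defined off $S$ near $\partial X\cup S$. Choose a $1$-form $\beta$ on $B$ with $d\beta>0$ and $\beta|_{\partial B}>0$. Let $\omega_s$ and $\lambda_s$ be the linear interpolations, and put
  \[
    \omega_{s,k}=\omega_s+k\,\Pi^*d\beta,\qquad\lambda_{s,k}=\lambda_s+k\,\Pi^*\beta.
  \]
  We follow the path $(0,0)\to(0,K)\to(1,K)\to(1,0)$ of parameters $(s,k)$, with $K$ large.

  \emph{The forms are symplectic.} We have $\omega_{s,k}^2=\omega_s^2+2k\,\omega_s\wedge\Pi^*d\beta$, and $\omega_s\wedge\Pi^*d\beta>0$ away from the critical points. At a critical point, the complex lines of any Lefschetz chart are exactly the limits of oriented tangent planes of fibers. Both $\omega_j$ are positive on these planes, so $\omega_s^2>0$ nearby. Hence all forms on the path are symplectic when $K$ is large.

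  \emph{The Liouville field points outward along $\partial X\setminus S$.} There
  \[
    \lambda_{s,k}\wedge\omega_{s,k}=\lambda_s\wedge\omega_s+k\,\Pi^*\beta\wedge\omega_s,
  \]
  and $\Pi^*\beta\wedge\omega_s$ is a positive volume form on $\partial X$. The first term is positive for $s=0,1$, so it suffices to show that it is bounded. By \eqref{eq:cut}, $\lambda_j+3\kappa_j\,d\arg\zeta_j$ is smooth across $S$. By Proposition~\ref{prop:cut}(1), $T\partial S$ lies in the kernel of $\omega_s|_{\partial X}$. So the $3$-form $d\zeta_j\wedge\omega_s$ on $\partial X$ vanishes along $\partial S$, and $d\arg\zeta_j\wedge\omega_s$ is bounded. Now fix $K$.

  \emph{The Liouville field points towards $S$.} To first order along $S$, the coordinates $\zeta_0$ and $\zeta_1$ differ by orientation-preserving real-linear maps. So for either $j$ we have $\lambda_{s,k}=-\mu\,d\arg\zeta_j+O(1)$, where the function $\mu$ lies between two positive constants. The Liouville field $V$ of $\lambda_{s,k}$ therefore satisfies
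  \[
    \tfrac12\,V(|\zeta_j|^2)\,\omega_{s,k}^2
    =d|\zeta_j|^2\wedge\lambda_{s,k}\wedge\omega_{s,k}
    =-\mu\, i\,d\zeta_j\wedge d\bar\zeta_j\wedge\omega_{s,k}+O(|\zeta_j|).
  \]
  This is negative near $S$, because $\omega_{s,k}$ is positive on $S$.

  It follows that for small $\epsilon$ the complements in $X$ of the sets $\{(1-s)|\zeta_0|^2+s|\zeta_1|^2<\epsilon\}$, with the forms $\omega_{s,k}$, form a path of strong fillings. By Proposition~\ref{prop:cut}(3), its endpoints are deformation equivalent to the two given fillings.
\end{proof}

\end{document}
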